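\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Lam{\Lambda}
\def\1{\mathds{1}}
\def\eps{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\Vol}{\operatorname{Vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\begin{document}

\title[Local Fourier bases and equidecomposability]
{Local Fourier bases on polytopes and equidecomposability by translations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lev and Liu proved that a polytope $A\subset\R^d$ which carries an
orthogonal basis of exponentials is equidecomposable by translations to a
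cube. We show that this obstruction persists when each exponential is given
its own support, and the supports may overlap. In particular, if $\1_A$
generates an orthogonal Gabor basis with an arbitrary set of time-frequency
shifts, then $A$ is equidecomposable by translations to a cube. No convexity
is assumed. More generally, in an orthogonal basis of $L^2(\R^d)$ made of
exponentials cut off to polytopes of comparable size, bounded complexity and
finitely many facet directions, almost all the polytopes are close to ones
which are equidecomposable by translations to a cube. The proof rests on a
version of Dirichlet's approximation theorem for variable frequencies, which
we obtain by means of additive combinatorics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Write $e_\xi(x)=e^{2\pi i\dotprod{\xi}{x}}$. A bounded set $A\subset\R^d$ of
positive measure is called \emph{spectral} if some family of the functions
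$e_\xi$ is an orthogonal basis of $L^2(A)$. Fuglede \cite{Fug74} conjectured
that the spectral sets are exactly the sets which tile $\R^d$ by
translations. This is true for convex bodies \cite{LM22}. In general it is
false, as was first shown by Tao \cite{Tao04}, and a recent preprint
\cite{Zha26} gives counterexamples in the plane.

For polytopes, a geometric part of the conjecture survives. Here a
\emph{polytope} is a finite union of $d$-dimensional simplices with disjoint
interiors, so it may be non-convex or disconnected. Two polytopes are
\emph{equidecomposable by translations} if the first can be cut into finitely
many polytopes whose translates fit together to make the second. M\"urner
\cite{Mur75} showed that a polytope which tiles by translations is
equidecomposable by translations to a cube. Lev and Liu \cite{LL21}, building
on \cite{KP02} and \cite{GL17}, reached the same conclusion for spectral
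polytopes. A common generalization, in terms of weak tiling, was found in
\cite{KLM23}.

\subsection{}
In a spectral set all the exponentials share one support. Much less is
understood when the support moves together with the frequency. The standard
instance is the \emph{Gabor system}
\begin{equation}
\label{eq:gabor}
\{e_\xi\,\1_{A+t} : (t,\xi)\in\Lam\},\qquad \Lam\subset\R^d\times\R^d.
\end{equation}
The \emph{Fuglede--Gabor problem} \cite{LaM19, CL18}, which originates in
\cite{LW03}, asks whether $A$ must tile and be spectral if \eqref{eq:gabor}
is an orthogonal basis of $L^2(\R^d)$. This is so when $\Lam$ is a product set
\cite{DL14}. But $\Lam$ can be far from a product. For example, the unit
square gives an orthogonal basis with
\[
\Lam=\{(n_1,\,n_2+\sqrt2\,m_1,\,m_1,\,m_2): n_1,n_2,m_1,m_2\in\Z\},
\]
where the supports overlap and their positions do not form a discrete set
(see \cite{GLW15}).

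For arbitrary $\Lam$, Chung and Lai \cite{CL18} excluded the convex polytopes
which are not centrally symmetric. Iosevich and Mayeli \cite{IM18} excluded
the smooth symmetric convex bodies of positive curvature when
$d\not\equiv1\pmod 4$. Our first result applies to every polytope.

\begin{thm}
\label{thm:gabor}
Let $A$ be a polytope in $\R^d$. If the system \eqref{eq:gabor} is an
orthogonal basis of $L^2(\R^d)$ for some $\Lam$, then $A$ is
equidecomposable by translations to a cube.
\end{thm}

Thus $A$ satisfies all the conditions for tiling that come from additive
translation invariants. We do not claim that $A$ tiles.

\subsection{}
The supports need not even be translates of each other. Call a family of
polytopes $\{A_i\}_{i\in I}$ \emph{uniform} if
\begin{enumerate}
\item[(i)] the $A_i$ lie in a fixed ball, and their volumes are bounded away
from zero;
\item[(ii)] each $A_i$ is a union of boundedly many convex polytopes with
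disjoint interiors, whose facets are parallel to members of a fixed finite
set of hyperplanes.
\end{enumerate}
Repetitions are allowed. A family drawn from finitely many polytopes is
uniform, and it remains so if each member is dilated by its own factor
between $1$ and $2$. We consider systems of the form
\begin{equation}
\label{eq:local}
\{e_{\xi_i}\,\1_{A_i+t_i}\}_{i\in I},\qquad (t_i,\xi_i)\in\R^d\times\R^d.
\end{equation}
The \emph{upper density} of a set of indices $J\subset I$ is
\[
D^+(J)=\limsup_{R\to\infty}\ \sup_{z\in\R^{2d}}
\frac{\#\{i\in J:(t_i,\xi_i)\in z+[0,R]^{2d}\}}{R^{2d}}.
\]

\begin{thm}
\label{thm:local}
Suppose that $\{A_i\}$ is a uniform family and that \eqref{eq:local} is an
orthogonal basis of $L^2(\R^d)$. Then every sufficiently large ball in
$\R^{2d}$ contains a point $(t_i,\xi_i)$. Moreover, for every $\eps>0$ and for
all $i$ outside a set of upper density zero, there is a polytope $A_i^*$,
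equidecomposable by translations to a cube, such that
$\Vol_d(A_i\triangle A_i^*)<\eps$.
\end{thm}

For instance, Fuglede showed that a triangle is not spectral. It follows from
\thmref{thm:local} that for $d\geq2$ no uniform family of simplices supports
an orthogonal basis \eqref{eq:local}, however the simplices are arranged.

\subsection{}
Both theorems come from a result on Hadwiger functionals. An \emph{$r$-flag}
$\Phi$ is a chain of linear subspaces
$V_r\subset V_{r+1}\subset\dots\subset V_d=\R^d$, $\dim V_j=j$, together with
a choice of a positive side of $V_j$ in $V_{j+1}$ for each $j$. Given a convex
polytope $P$, consider the chains of faces
$F_r\subset F_{r+1}\subset\dots\subset F_d=P$ in which $F_j$ is
\emph{parallel} to $V_j$, meaning that its affine hull is a translate of
$V_j$. Put $\eps_j=1$ if $F_{j+1}$ lies on the positive side of $F_j$, and
$\eps_j=-1$ otherwise. The \emph{Hadwiger functional} is the sum over these
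chains
\begin{equation}
\label{eq:hadwiger}
H_\Phi(P)=\sum \eps_r\eps_{r+1}\cdots\eps_{d-1}\Vol_r(F_r).
\end{equation}
It extends to an additive, translation invariant function on all polytopes.
By the theorem of Jessen and Thorup \cite{JT78} and Sah \cite{Sah79}, a
polytope $A$ is equidecomposable by translations to a cube if and only if
$H_\Phi(A)=0$ for all $r$-flags $\Phi$, $1\leq r\leq d-1$.

Our main result does not require completeness.

\begin{thm}
\label{thm:main}
Suppose that $\{A_i\}$ is a uniform family and that the system
\eqref{eq:local} is orthogonal. Then for every $r$-flag $\Phi$
$(1\leq r\leq d-1)$ and every $c>0$,
\[
D^+\big(\{i\in I:|H_\Phi(A_i)|\geq c\}\big)=0.
\]
\end{thm}

The theorem of Lev and Liu is the special case in which $A_i=A$, and the
points $(t_i,\xi_i)$ form the product of a sparse lattice and a spectrum of
$A$. The theorem of Chung and Lai corresponds to a single convex polytope and
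$r=d-1$.

For a polytope with rational vertices the conclusion is best possible.

\begin{thm}
\label{thm:rational}
A polytope $A$ with rational vertices admits an orthogonal system
\eqref{eq:gabor} of positive upper density if and only if it is
equidecomposable by translations to a cube.
\end{thm}

\subsection{}
Let us explain the difficulty. The proofs in \cite{KP02, GL17, LL21}
approximate $\ft{\1}_A$, near a suitable line and after normalization, by a
trigonometric polynomial whose value at the origin is $H_\Phi(A)$. Its
frequencies record the positions of the faces of $A$. By Dirichlet's
principle, any dense set of points on the line contains two points whose
difference is an almost period of this polynomial. If $H_\Phi(A)\neq0$, the
two corresponding exponentials are not orthogonal.

In our setting the inner product of two functions is a value of the Fourier
transform of the \emph{intersection} of their supports. The polynomial
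therefore changes with the pair of points, and we have no control over the
way its frequencies depend on them. Making the frequencies nearly equal does
not help, since this forces the two points far apart. The new ingredient is
the following recurrence theorem. For $x\in\R^M$, let $\|x\|$ be the distance
from $x$ to $\Z^M$ in the maximum norm.

\begin{thm}
\label{thm:rec}
For every $M$, $\alpha>0$ and $\eps>0$ there is $N_0(M,\alpha,\eps)$ with the
following property. Let $N\geq N_0$, let $E\subset\{1,\dots,N\}$ have at least
$\alpha N$ elements, and let $\tau:E\to\R^M$ be an arbitrary function. Then
there are distinct $n,m\in E$ such that
\begin{equation}
\label{eq:rec}
\|(n-m)\tau(n)\|<\eps,\qquad \|(n-m)\tau(m)\|<\eps.
\end{equation}
\end{thm}

For constant $\tau$ this is Dirichlet's principle. For $\tau(n)=n\gamma$ it
contains the theorem of Hardy and Littlewood that $\inf_{k\geq1}\|k^2\gamma\|=0$.
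To prove it we show that either the phases in \eqref{eq:rec} are
equidistributed, or some integer combination of the coordinates of $\tau$ is
nearly linear modulo one on a long arithmetic progression. This dichotomy is
modelled on Gowers' proof of Szemer\'edi's theorem for progressions of length
four \cite{Gow98}.

Sections \ref{sec:flag} and \ref{sec:asym} contain the geometric part of the
argument. Section \ref{sec:rec}, which is independent of them, proves
\thmref{thm:rec}. The other theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$ for $x\in\R$, and $\vec e_1,\dots,\vec e_d$ for the
standard basis of $\R^d$. The Fourier transform of a finite measure is
$\ft\mu(\xi)=\int\overline{e_\xi}\,d\mu$, and similarly for integrable
functions. Integrals over a $k$-dimensional face are taken with respect to
$\Vol_k$. The letter $C$ denotes constants which may change from line to line.

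Let $F$ be a face of a convex polytope, parallel to a subspace $W\neq\{0\}$.
For $a\in W$ the divergence theorem gives
\begin{equation}
\label{eq:div}
-2\pi i\dotprod{\xi}{a}\int_F\overline{e_\xi}
=\sum_{F'}\dotprod{n_{F'}}{a}\int_{F'}\overline{e_\xi},
\end{equation}
where $F'$ runs over the facets of $F$ and $n_{F'}\in W$ is the outward unit
normal.

\subsection{Parameters for a uniform family}
\label{sec:param}
Given a uniform family, fix non-zero vectors $u_1,\dots,u_p$ which include
both unit normals of each hyperplane in (ii), and also the vectors
$\pm\vec e_j$. For $\beta\in\R^p$ put
\[
P(\beta)=\{x\in\R^d:\dotprod{u_l}{x}\leq\beta_l,\ 1\leq l\leq p\}.
\]
This compact convex set may be empty or have empty interior. Its faces are
parallel to members of a finite collection $\mathcal W$ of subspaces, which
does not depend on $\beta$. When $\beta$ stays in a bounded set, the sets
$P(\beta)$ stay in a fixed ball, so the number and the volumes of their faces
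are bounded. The function $\1_{P(\beta)}$ depends continuously on $\beta$ in
$L^1$, hence in $L^2$. Note that
\[
P(\beta)\cap P(\beta')=P(\beta\wedge\beta'),
\]
where $\wedge$ is the coordinatewise minimum, and that translation by $t$ adds
$\dotprod{u_l}{t}$ to $\beta_l$.

Let $L$ bound the number of pieces in (ii). For
$b=(\beta^1,\dots,\beta^L)\in\R^{pL}$ set
\[
f_b=\sum_{j=1}^L\1_{P(\beta^j)}.
\]
Then $\1_{A_i}=f_{b_i}$ a.e.\ for a bounded family of parameters $b_i$. Indeed,
for each piece we take $\beta_l$ to be the maximum of $\dotprod{u_l}{x}$ on it,
and we put $\beta^j=0$ for unused indices $j$.

\subsection{Density}
For Gabor systems the next lemma is a weak form of the density theorem of
Ramanathan and Steger \cite{RS95}.

\begin{lem}
\label{lem:density}
Let $\{A_i\}$ be a uniform family, and let the system \eqref{eq:local} be
orthogonal.
\begin{enumerate}
\item[(a)] The number of indices $i$ with $(t_i,\xi_i)\in z+[0,1]^{2d}$ is
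bounded uniformly in $z$.
\item[(b)] If the system is complete, then every sufficiently large ball in
$\R^{2d}$ contains a point $(t_i,\xi_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A common translation and modulation reduces the matter to $z=0$. The
normalized functions $\Vol_d(A_i)^{-1/2}e_\xi\1_{A_i+t}$, with $i\in I$ and
$(t,\xi)\in[0,1]^{2d}$, form a precompact subset of $L^2$. The orthonormal
subsets of such a set have bounded size.

(b) Let $\xi_W$ be the orthogonal projection of $\xi$ on $W$. Let $\beta$ lie
in a bounded set, and let $F$ be a $k$-dimensional face of $P(\beta)$,
parallel to $W$. We claim that
\begin{equation}
\label{eq:envelope}
\Big|\int_F\overline{e_\xi}\Big|\leq
C\sum\ \prod_{j=1}^k(1+|\xi_{W_j}|)^{-1},
\end{equation}
where the sum is over the chains $W_1\subset\dots\subset W_k=W$ in
$\mathcal W$ with $\dim W_j=j$. This is trivial if $|\xi_W|\leq1$. Otherwise it
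follows by induction on $k$ from \eqref{eq:div} with $a=\xi_W$.

Let $\Omega(\xi)$ be the sum in \eqref{eq:envelope} for $k=d$. In orthonormal
coordinates $y_j$ adapted to a chain, the corresponding term is at most
$\prod(1+|y_j|)^{-1}$. Hence $\Omega\in L^2(\R^d)$. Also, $\Omega$ varies by at
most a bounded factor on each unit cube.

Apply Parseval's identity to $e_\xi\1_{[0,1]^d+t}$. The set
$[0,1]^d\cap(A_i+t_i-t)$ is empty unless $|t_i-t|\leq C$. In that case it
consists of at most $L$ sets $P(\beta)$ with $\beta$ bounded. Therefore
\[
1\leq C\sum_{|t_i-t|\leq C}\Omega(\xi_i-\xi)^2.
\]
If no point $(t_i,\xi_i)$ is within distance $R$ of $(t,\xi)$, then by (a) the
right hand side is at most $C\int_{|y|\geq R-C}\Omega(y)^2\,dy$. This is
impossible for large $R$.
\end{proof}

\section{Flag measures under parallel displacement of facets}
\label{sec:flag}

In this section and the next we fix an $r$-flag $\Phi$, $1\leq r\leq d-1$.
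After an orthogonal change of coordinates we may suppose that $V_j$ is spanned
by $\vec e_1,\dots,\vec e_j$, and that the positive side of $V_j$ in $V_{j+1}$
is $x_{j+1}<0$. The properties of $P(\beta)$ listed in Section
\ref{sec:param} are not affected by this change.

\subsection{}
If $P(\beta)$ has non-empty interior, its \emph{flag measure} \cite{LL21} is
\[
\mu_\beta=\sum\eps_r\eps_{r+1}\cdots\eps_{d-1}\,{\Vol_r}|_{F_r},
\]
the sum being over the chains in \eqref{eq:hadwiger}. Otherwise we put
$\mu_\beta=0$. Let
\[
h(\beta)=\int d\mu_\beta.
\]

Faces may appear and disappear as $\beta$ varies. Nevertheless $h$ has no
jumps. This is the classical weak continuity of the Hadwiger functionals (see
\cite{McM83}); we include a proof which covers the degenerate cases.

\begin{lem}
\label{lem:cont}
The function $h$ is continuous on $\R^p$.
\end{lem}

\begin{proof}
Let $D$ be the closed set of those $\beta$ for which $P=P(\beta)$ is not empty.
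For $\beta\in D$ and $\sigma=(\sigma_{r+1},\dots,\sigma_d)\in\{\pm1\}^{d-r}$,
put $P^\sigma_d=P$. For $j=d,\dots,r+1$, let $P^\sigma_{j-1}$ be the face of
$P^\sigma_j$ on which $\sigma_jx_j$ is maximal. Thus $P_j^\sigma$ lies in a
translate of $V_j$, and depends only on $\sigma_{j+1},\dots,\sigma_d$. We claim
that
\begin{equation}
\label{eq:hformula}
h(\beta)=\sum_\sigma\sigma_{r+1}\cdots\sigma_d\Vol_r(P_r^\sigma),
\qquad\beta\in D.
\end{equation}

Suppose that $x_j$ is constant on $P^\sigma_j$ for some $j>r$, and take the
largest such $j$. Changing the sign of $\sigma_j$ changes none of the faces,
so these terms cancel in pairs. For every other $\sigma$ the dimension drops
at each step. The term is then zero unless $\dim P_j^\sigma=j$ for all
$r\leq j\leq d$. The chains with this property are exactly those in
\eqref{eq:hadwiger}, with $\eps_{j-1}=\sigma_j$, and there are none if
$\dim P<d$. This proves \eqref{eq:hformula}.

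We now use Hoffman's theorem \cite{Hof52}: the solution set of a finite system
of linear inequalities with a fixed matrix is, as long as it is non-empty, a
Lipschitz function of the right hand side in the Hausdorff metric. The face
$P^\sigma_{j-1}$ is obtained from $P_j^\sigma$ by adding the inequality
$\sigma_jx_j\geq\max_{y\in P^\sigma_j}\sigma_jy_j$. By downward induction, all
the sets $P_j^\sigma$ depend continuously on $\beta\in D$. Since volume is
continuous on compact convex subsets of $\R^r$, \eqref{eq:hformula} shows that
$h$ is continuous on $D$. Finally, $h$ vanishes outside $D$, and it vanishes on
the boundary of $D$ because there $P(\beta)$ has empty interior.
\end{proof}

\subsection{}
For $b=(\beta^j)$ and $b'=(\beta'^k)$ in $\R^{pL}$ we have
$f_bf_{b'}=\sum_{j,k}\1_{P(\beta^j\wedge\beta'^k)}$. Accordingly we define
\[
\mu_{b,b'}=\sum_{j,k}\mu_{\beta^j\wedge\beta'^k},\qquad
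H(b,b')=\int d\mu_{b,b'}.
\]
By \lemref{lem:cont}, $H$ is continuous. If $f_b=\1_A$ a.e., then the pieces
have disjoint interiors and the terms with $j\neq k$ in $\mu_{b,b}$ vanish.
Hence
\begin{equation}
\label{eq:diag}
H(b,b)=H_\Phi(A).
\end{equation}

\section{Uniform asymptotics of Fourier transforms}
\label{sec:asym}

The goal of this section is \thmref{thm:zerofree}, which gives a condition for
two functions $e_\xi f_b$ and $e_{\xi'}f_{b'}$ not to be orthogonal.

\subsection{}
For $0<\delta<1$ let $v=v(\delta)$ be the vector with coordinates
\[
v_j=0\quad(j\leq r),\qquad v_j=\delta^{d-j}\quad(j>r).
\]
The next lemma is a form of \cite[Theorem 4.1]{LL21}, and the proof follows the
same idea. We give it because we need constants independent of the polytope.

\begin{lem}
\label{lem:asym}
Let $B\subset\R^p$ be bounded. There are $\delta_0>0$ and $C$ such that
\[
\Big|\ft{\1}_{P(\beta)}(sv+w)\prod_{j=r+1}^d(-2\pi isv_j)
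-\ft\mu_\beta(sv+w)\Big|\leq C\delta
\]
whenever $\beta\in B$, $0<\delta\leq\delta_0$, $|s|\geq\delta^{-d}$ and
$|w|\leq1$.
\end{lem}

\begin{proof}
We may assume that $P(\beta)$ has non-empty interior. Put $\xi=sv+w$. All
implied constants depend only on $B$ and on the vectors $u_l$.

For non-zero $W\in\mathcal W$, let $m=m(W)$ be the largest index such that
$x_m$ does not vanish on $W$. If $\dim W=k\geq r$, then $m\geq k$, with
equality only for $W=V_k$. Fix $a_W\in W$ whose $m$-th coordinate is $1$,
taking $a_W=\vec e_k$ if $W=V_k$. If $m>r$ then $|s|v_m\geq\delta^{-1}$, and so
\begin{equation}
\label{eq:dominant}
\dotprod{\xi}{a_W}=sv_m(1+O(\delta)).
\end{equation}

For a face $F$ of $P(\beta)$ of dimension $k\geq r$, let
\[
X(F)=\prod_{j=r+1}^k(-2\pi isv_j)\int_F\overline{e_\xi},\qquad
Y(F)=\sum\eps_r\cdots\eps_{k-1}\int_{F_r}\overline{e_\xi},
\]
where the sum is over the chains $F_r\subset\dots\subset F_k=F$ with $F_j$
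parallel to $V_j$ for all $r\leq j\leq k$. Thus $Y(F)=O(1)$, and $Y(F)=0$ if $F$
is not parallel to $V_k$. We prove by induction on $k$ that
$X(F)=Y(F)+O(\delta)$. The case $k=d$ is the lemma.

Let $F$ be parallel to $W$, and let $m=m(W)$. Suppose first that $k=r$. If
$W=V_r$, then $X(F)=Y(F)$. If not, then $m>r$, and \eqref{eq:div} and
\eqref{eq:dominant} give $X(F)=O(\delta)$.

If $k>r$, then \eqref{eq:div}, \eqref{eq:dominant} and the inductive hypothesis
give
\[
X(F)=\frac{sv_k}{\dotprod{\xi}{a_W}}\sum_{F'}\dotprod{n_{F'}}{a_W}X(F')
=\frac{v_k}{v_m}\sum_{F'}\dotprod{n_{F'}}{a_W}Y(F')+O(\delta).
\]
If $W\neq V_k$, then $v_k/v_m\leq\delta$ and $X(F)=O(\delta)$. If $W=V_k$, then
$m=k$, and only the facets $F'$ parallel to $V_{k-1}$ contribute. For these we
have $\dotprod{n_{F'}}{\vec e_k}=\eps_{k-1}$, so the last sum equals $Y(F)$.
\end{proof}

\subsection{}

\begin{thm}
\label{thm:zerofree}
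Let $B\subset\R^{pL}$ be bounded, and let $c>0$. There exist a non-zero vector
$v$, a finite set $\Theta\subset\R$, and numbers $R,\eta>0$ with the following
property. Suppose that $b,b'\in B$, $s\in\R$ and $w\in\R^d$ satisfy
\[
|H(b,b')|\geq c/2,\qquad |s|\geq R,\qquad |w|\leq\eta,
\]
and that
\begin{equation}
\label{eq:phases}
\|s\theta y\|<\eta\quad\text{for all $\theta\in\Theta$ and all coordinates $y$
of $b$ and of $b'$.}
\end{equation}
Then the Fourier transform of $f_bf_{b'}$ does not vanish at $sv+w$.
\end{thm}

\begin{proof}
Apply \lemref{lem:asym} to each of the sets $P(\beta^j\wedge\beta'^k)$. Fix
$\delta$ so small that the sum of the $L^2$ errors is at most $c/8$, and take
$v=v(\delta)$, $R=\delta^{-d}$. It remains to find $\Theta$ and $\eta\leq1$ for
which
\begin{equation}
\label{eq:close}
|\ft\mu_{b,b'}(sv+w)-H(b,b')|\leq c/8.
\end{equation}

There are finitely many ways to write $v$ as a combination of linearly
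independent vectors from the list $u_1,\dots,u_p$. Let $\Theta$ be the set of
all coefficients that occur in them. Put $\gamma=\beta^j\wedge\beta'^k$, and let
$F$ be a face of $P(\gamma)$ which is parallel to $V_r$. Its affine hull is
given by $d-r$ independent equations $\dotprod{u_l}{x}=\gamma_l$. The
corresponding vectors $u_l$ span $V_r^\perp$, which contains $v$. Hence
\[
\dotprod{v}{x}=\sum_l\theta_l\gamma_l,\qquad x\in F,
\]
with $d-r$ terms and $\theta_l\in\Theta$. Each $\gamma_l$ is a coordinate of $b$
or of $b'$. So \eqref{eq:phases} and the bound on $w$ imply that
$|e_{sv+w}(x)-1|\leq C\eta$ on the support of $\mu_{b,b'}$. The total variation
of this measure is bounded for $b,b'\in B$. Thus \eqref{eq:close} holds if
$\eta$ is small enough.
\end{proof}

\section{Recurrence with variable frequencies}
\label{sec:rec}

Here we prove \thmref{thm:rec}. The first two lemmas are standard.

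\subsection{}

\begin{lem}
\label{lem:BS}
For every $c>0$ and $K$ there is $n_0$ such that the following holds. If
$S\subset\Z^2$ is a finite set, $|S|\geq n_0$, and the equation
$s_1-s_2=s_3-s_4$ has at least $c|S|^3$ solutions in $S$, then $S$ contains a
non-constant arithmetic progression of length $K$.
\end{lem}

\begin{proof}
Using the map $(x,y)\mapsto x+Ty$ with a large integer $T$, we may assume that
$S\subset\Z$. By the Balog--Szemer\'edi theorem \cite{BS94} there is
$S'\subset S$ with $|S'|\geq|S|/C$ and $|S'+S'|\leq C|S'|$, where $C$ depends
only on $c$. By Freiman's theorem, $S'$ lies in a proper generalized arithmetic
progression of bounded rank and of size $O(|S'|)$. Split the latter into
ordinary progressions along its longest side. Their length tends to infinity
with $|S|$, and in one of them $S'$ has density bounded below. Szemer\'edi's
theorem completes the proof. (See \cite{TV06} for all three theorems.)
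\end{proof}

\begin{lem}
\label{lem:HL}
For every $\kappa>0$ there is $U$ such that for all $x,y\in\R$ some integer
$1\leq u\leq U$ satisfies $\|ux\|<\kappa$ and $\|u^2y\|<\kappa$.
\end{lem}

\begin{proof}
By Heilbronn's theorem \cite{Hei48} there is $U_1$ such that
$\min_{1\leq u\leq U_1}\|u^2z\|<\kappa$ for every real $z$. Dirichlet's theorem
gives $1\leq u_1\leq U_1/\kappa+1$ with $\|u_1x\|<\kappa/U_1$. Choose
$1\leq u_2\leq U_1$ with $\|u_2^2u_1^2y\|<\kappa$, and take $u=u_1u_2$.
\end{proof}

\subsection{}
The next lemma extracts linear structure from a large exponential sum. The
precision $\eta/N$ matters, since the error will later be multiplied by an
integer as large as $N$.

\begin{lem}
\label{lem:inverse}
Let $c,\eta>0$ and $K\geq2$ be given, and let $N$ be sufficiently large in terms
of them. Suppose that $E\subset\{1,\dots,N\}$ and $\varphi,\psi:E\to\R$ satisfy
\begin{equation}
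\label{eq:large}
\Big|\sum_{n,m\in E}e\big((n-m)(\varphi(n)+\psi(m))\big)\Big|\geq cN^2.
\end{equation}
Then $E$ contains a progression $n_j=n_0+jq$ $(1\leq j\leq K)$ with $q\geq1$, and
there are $x,y\in\R$ such that
\begin{equation}
\label{eq:linear}
\|\varphi(n_j)-x-jy\|\leq\eta/N,\qquad 1\leq j\leq K.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\varphi$ takes values in $[0,1)$. Consider the matrix
\[
G=\big(e(n\psi(m)-m\varphi(n))\big)_{n,m\in E}.
\]
The term of \eqref{eq:large} indexed by $(n,m)$ equals
$e(n\varphi(n))\,G_{nm}\,e(-m\psi(m))$. So the operator norm of $G$ is at least
$cN$, and the Hilbert--Schmidt norm of $GG^*$ is at least $c^2N^2$. The entries
of $GG^*$ are
\[
(GG^*)_{nn'}=p_{n-n'}\big(\varphi(n)-\varphi(n')\big),\qquad
p_k(z)=\sum_{m\in E}e(k\psi(m)-mz),
\]
and they have modulus at most $N$. Put $a=c^2/2$, and let $\mathcal P$ be the set
of pairs $(n,n')$ for which the entry has modulus at least $aN$. Then
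\[
4a^2N^4\leq|\mathcal P|\,N^2+a^2N^4.
\]
Hence $|\mathcal P|\geq a^2N^2$, and in particular $|E|\geq aN$.

Fix an integer $T\geq\max(1/\eta,4\pi/a)$, and let $Q=TN$. Define
\[
g(n)=\lfloor Q\varphi(n)\rfloor,\qquad S=\{(n,g(n)):n\in E\}\subset\Z^2.
\]
Let $(n,n')\in\mathcal P$, and put $k=n-n'$, $l=g(n)-g(n')$. The number $l/Q$ is
within $1/Q$ of $\varphi(n)-\varphi(n')$, and $|p_k'|\leq2\pi N^2$. Therefore
\begin{equation}
\label{eq:spectrum}
|p_k(l/Q)|\geq aN/2.
\end{equation}
On the other hand, Parseval's identity on $\Z/Q\Z$ gives
\[
\sum_{l\bmod Q}|p_k(l/Q)|^2=Q|E|\leq TN^2.
\]
So for each $k$, at most $8T/a^2$ integers $l$ with $|l|<Q$ satisfy
\eqref{eq:spectrum}. Since $|k|<N$, the pairs in $\mathcal P$ produce at most
$16TN/a^2$ different vectors $(k,l)\in S-S$. By the Cauchy--Schwarz inequality,
the number of solutions of $s_1-s_2=s_3-s_4$ in $S$ is at least
\[
\frac{(a^2N^2)^2}{16TN/a^2}\geq\frac{a^6}{16T}\,|S|^3.
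\]

By \lemref{lem:BS}, $S$ contains a non-constant progression
$(n_0+jq,\,l_0+jl_1)$, $1\leq j\leq K$. As $S$ is the graph of a function, we have
$q\neq0$, and reversing the order if needed, $q\geq1$. Now \eqref{eq:linear}
holds with $x=l_0/Q$ and $y=l_1/Q$.
\end{proof}

\subsection{}
\begin{proof}[Proof of \thmref{thm:rec}]
We argue by induction on $M$. For $M=0$ we only need $E$ to have two elements.
Let $M\geq1$, and suppose that no pair of distinct elements of $E$ satisfies
\eqref{eq:rec}. We will reach a contradiction when $N$ is large in terms of
$M$, $\alpha$ and $\eps$.

Fix a real trigonometric polynomial $f$ on $\R^{2M}/\Z^{2M}$, with mean value at
least $1$, such that $f(z)\leq0$ whenever $\|z\|\geq\eps$. (Take a continuous
function of mean $3$ which vanishes for $\|z\|\geq\eps$, subtract $1$, and
approximate uniformly to within $1$.) Our assumption gives
\[
\sum_{n,m\in E}f\big((n-m)\tau(n),\,(n-m)\tau(m)\big)\leq|f(0)|\,N.
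\]
The constant term of $f$ contributes at least $\alpha^2N^2$ to this sum. Hence,
for large $N$, one of the finitely many non-zero frequencies
$(k,k')\in\Z^M\times\Z^M$ of $f$ has the property that
\[
\varphi(n)=\dotprod{k}{\tau(n)},\qquad \psi(m)=\dotprod{k'}{\tau(m)}
\]
satisfy \eqref{eq:large}, with $c=c(M,\alpha,\eps)>0$. Interchanging $\varphi$
and $\psi$ conjugates the sum in \eqref{eq:large}, so we may assume that
$k\neq0$. The constants chosen next depend on $k$, but there are only finitely
many possibilities for it.

Write $k=\ell k^*$, where $\ell\geq1$ is an integer and $k^*\in\Z^M$ is primitive.
Choose $\Gamma\in GL_M(\Z)$ with last row $k^*$, and $\eps'>0$ such that
\begin{equation}
\label{eq:basis}
\|\Gamma z\|<\eps'\quad\text{implies}\quad\|z\|<\eps.
\end{equation}
Take an integer $K_1\geq\max(2,N_0(M-1,1,\eps'))$, and let $U$ be given by
\lemref{lem:HL} for $\kappa=\eps'/(4K_1^2)$. Apply \lemref{lem:inverse} with
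$K=\ell UK_1$ and $\eta=\eps'/2$, obtaining $n_j$, $q$, $x$ and $y$. Choose
$1\leq u\leq U$ such that
\[
\|uqx\|<\kappa,\qquad\|u^2\ell qy\|<\kappa,
\]
and consider the elements $m_j=n_{j\ell u}$ of $E$, $1\leq j\leq K_1$. They form a
progression with difference $\ell uq$.

For all $1\leq j,j'\leq K_1$ we have
\[
(m_j-m_{j'})\dotprod{k^*}{\tau(m_j)}=(j-j')uq\,\varphi(m_j).
\]
The integer $(j-j')uq$ has modulus at most $N$. So by \eqref{eq:linear} this
number is, modulo $1$, within $\eta$ of
\[
(j-j')\,uqx+(j-j')j\,u^2\ell qy.
\]
It follows that
\begin{equation}
\label{eq:last}
\|(m_j-m_{j'})\dotprod{k^*}{\tau(m_j)}\|<\eta+2K_1^2\kappa=\eps'
\end{equation}
for every ordered pair $j,j'$.

Now let $\tau'(j)\in\R^{M-1}$ consist of the first $M-1$ coordinates of
$\ell uq\,\Gamma\tau(m_j)$. By the inductive hypothesis there are distinct
$j,j'\in\{1,\dots,K_1\}$ with
\[
\|(j-j')\tau'(j)\|<\eps',\qquad\|(j-j')\tau'(j')\|<\eps'.
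\]
Together with \eqref{eq:last}, this says that $\|\Gamma z\|<\eps'$ both for
$z=(m_j-m_{j'})\tau(m_j)$ and for $z=(m_j-m_{j'})\tau(m_{j'})$. By
\eqref{eq:basis}, the pair $m_j,m_{j'}$ satisfies \eqref{eq:rec}. This is the
desired contradiction.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{}
We begin with \thmref{thm:main}. Choose coordinates as in Section
\ref{sec:flag}, and suppose that the set
\[
J=\{i\in I:|H_\Phi(A_i)|\geq c\}
\]
has positive upper density. Let $B\subset\R^{pL}$ be a bounded set containing
the parameters of all the polytopes $A_i+t$ with $|t|\leq1$. Let $v$, $\Theta$,
$R$ and $\eta$ be given by \thmref{thm:zerofree}.

Let $0<\eps<\min(1,\eta/2)$ be a small number, to be specified below. Cover $B$
by finitely many sets of diameter less than $\eps$. Since upper density is
subadditive, we may replace $J$ by a subset, still of positive upper density,
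such that
\begin{equation}
\label{eq:shape}
|b_i-b_{i'}|<\eps,\qquad i,i'\in J.
\end{equation}

\subsection{}
Next we find many points $(t_i,\xi_i)$ near a line in the direction $(0,v)$.
Choose a basis of $\R^{2d}$ whose first vector is $(0,\rho v)$ for some
$\rho>0$, and which spans a parallelepiped of diameter less than $\eps$. The
lattice translates of this parallelepiped divide $\R^{2d}$ into cells indexed by
$\Z^{2d}$. Call a cell occupied if it contains a point $(t_i,\xi_i)$ with
$i\in J$.

By \lemref{lem:density}(a), each cell contains boundedly many of these points.
So there is $\alpha>0$ such that, for arbitrarily large $N$, some cube of side
$N$ in $\Z^{2d}$ has at least $\alpha N^{2d}$ occupied cells. One of its rows in
the first direction then has at least $\alpha N$ occupied cells. We number this
row by $1,\dots,N$, and let $E$ be the set of occupied positions. Passing to a
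residue class modulo $\lceil R/\rho\rceil$ and decreasing $\alpha$ accordingly, we
may assume that
\begin{equation}
\label{eq:far}
|n-m|\rho\geq R\quad\text{for distinct }n,m\in E.
\end{equation}

We thus have a point $(t^*,\xi^*)$ and distinct indices $i(n)\in J$, $n\in E$,
such that
\[
|t_{i(n)}-t^*|<\eps,\qquad \xi_{i(n)}=\xi^*+n\rho v+w_n,\quad|w_n|<\eps.
\]
Let $b(n)\in B$ be the parameter of $A_{i(n)}+t_{i(n)}-t^*$, obtained from
$b_{i(n)}$ as in Section \ref{sec:param}. After a common translation and
modulation, the orthogonality of \eqref{eq:local} says that
\begin{equation}
\label{eq:orth}
\ft{f_{b(n)}f_{b(m)}}\big((n-m)\rho v+w_n-w_m\big)=0,\qquad n,m\in E,\ n\neq m.
\end{equation}

By \eqref{eq:shape} we have $|b(n)-b(m)|\leq C\eps$, where $C$ depends only on $L$
and the vectors $u_l$. By \eqref{eq:diag} we have $|H(b(n),b(n))|\geq c$. Since
$H$ is uniformly continuous on $B\times B$, we can choose $\eps$ at the outset so
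small that
\begin{equation}
\label{eq:big}
|H(b(n),b(m))|\geq c/2,\qquad n,m\in E.
\end{equation}

\subsection{}
Let $\tau(n)\in\R^M$, where $M=pL|\Theta|$, be the vector of all products
$\rho\theta y$, with $\theta\in\Theta$ and $y$ a coordinate of $b(n)$. The numbers
$M$, $\alpha$ and $\eta$ do not depend on $N$. So for large $N$,
\thmref{thm:rec} provides distinct $n,m\in E$ with
\[
\|(n-m)\tau(n)\|<\eta,\qquad\|(n-m)\tau(m)\|<\eta.
\]
This is condition \eqref{eq:phases} for $s=(n-m)\rho$, $b=b(n)$ and $b'=b(m)$. The
other hypotheses of \thmref{thm:zerofree} hold by \eqref{eq:far},
\eqref{eq:big} and the bound $|w_n-w_m|<2\eps$. The conclusion of that theorem
contradicts \eqref{eq:orth}, and \thmref{thm:main} is proved. \qed

\subsection{}
\begin{proof}[Proof of \thmref{thm:gabor}]
By \lemref{lem:density}(b), the set $\Lam$ has positive upper density.
\thmref{thm:main}, applied with $A_i=A$, shows that $H_\Phi(A)=0$ for all
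$r$-flags, $1\leq r\leq d-1$. It remains to use the theorem of Jessen, Thorup
and Sah.
\end{proof}

\begin{proof}[Proof of \thmref{thm:local}]
The first assertion is \lemref{lem:density}(b). For the second, note that only
finitely many flags consist of subspaces from $\mathcal W$, and that the
functionals of all other flags vanish on every polytope $P(\beta)$. By
\thmref{thm:main}, it is therefore enough to find $c>0$ such that the required
polytope $A_i^*$ exists whenever $\max_\Phi|H_\Phi(A_i)|<c$.

If there is no such $c$, we obtain a sequence of indices for which $A_i^*$ does
not exist, and along which $H_\Phi(A_i)\to0$ for every $\Phi$. Pass to a
subsequence with $b_i\to b^*$. Then $\1_{A_i}\to f_{b^*}$ in $L^1$. Hence $f_{b^*}$
agrees a.e.\ with the indicator of a polytope $A^*$ of positive volume. By
\eqref{eq:diag} and the continuity of $H$, all Hadwiger functionals of $A^*$
vanish, so $A^*$ is equidecomposable by translations to a cube. It can then
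serve as $A_i^*$ for all late indices in the subsequence, a contradiction.
\end{proof}

If the $A_i$ form a uniform family of simplices, then every limit $A^*$ of them
is a simplex. For $d\geq2$ a simplex has a facet parallel to no other facet, and
hence a non-zero Hadwiger functional. By compactness such a family stays at a
positive distance from the polytopes $A^*$ used above. This justifies the
statement made after \thmref{thm:local}.

\begin{proof}[Proof of \thmref{thm:rational}]
Necessity follows from \thmref{thm:main}, as in the proof of
\thmref{thm:gabor}. Sufficiency is a consequence of the multi-tiling criterion
in \cite{LL19}, and here is a direct argument. After a dilation, the vertices of
$A$ lie in $\Z^d$. For a $k$-flag $\Phi$, $0\leq k\leq d$, let $\mu_{A,\Phi}$ be the
flag measure of $A$. For $k=d$ it is Lebesgue measure on $A$. For $k<d$ its total
mass is zero: by hypothesis if $k\geq1$, and automatically if $k=0$.

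Let $\xi\in\Z^d\setminus\{0\}$. We show by induction on $k$ that
$\ft\mu_{A,\Phi}(\xi)=0$. If $\xi\perp V_k$, then $k<d$, and $e_\xi=1$ on each face
parallel to $V_k$, because the face contains a vertex. So
$\ft\mu_{A,\Phi}(\xi)$ is the total mass, which is zero. Otherwise choose
$a\in V_k$ with $\dotprod{\xi}{a}\neq0$. By \cite[Theorem 3.1]{LL21}, which is
\eqref{eq:div} summed over faces, $\dotprod{\xi}{a}\,\ft\mu_{A,\Phi}(\xi)$ is a
linear combination of the values $\ft\mu_{A,\Psi}(\xi)$ for $(k-1)$-flags $\Psi$.
These vanish by the inductive hypothesis.

For $k=d$ we get $\ft{\1}_A=0$ on $\Z^d\setminus\{0\}$. Thus \eqref{eq:gabor} is
orthogonal for $\Lam=(T\Z^d)\times\Z^d$, provided that $T$ exceeds the diameter
of $A$.
\end{proof}

\section{Remarks}

\subsection{}
The proof in \cite{LL21} exhibits a set of infinite measure whose differences,
outside a bounded region, avoid the zeros of $\ft{\1}_A$. One might hope to
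replace \thmref{thm:rec} by a construction of this kind in phase space. The
uncertainty principle prevents this. Already for a Gabor system, the phases to
be controlled include products $(s-s')(t-t')$ of a frequency difference and a
time difference. Suppose that $S\subset\R^2$ is bounded and measurable, and that
$\|(s-s')(t-t')\|\leq1/6$ for all $(s,t),(s',t')\in S$. Convolution with $e(st)$
is a unitary operator on $L^2(\R^2)$, so
\[
\tfrac12\Vol_2(S)^2\leq
\Big|\int_S\int_S e\big((s-s')(t-t')\big)\Big|\leq\Vol_2(S).
\]
Thus $S$ has area at most $2$. This is why the progressions in Section
\ref{sec:rec} have to be adapted to the given system.

\subsection{}
The finiteness of the set of facet directions is used in an essential way. It
makes the position of each face of an intersection a sum of terms that depend
on only one of the two polytopes. Our argument does not cover families with
infinitely many facet directions, such as arbitrary rotations of a triangle,
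nor sets with curved boundary.

\end{document}
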